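\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\tA}{\mathsf{A}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tL}{\mathsf{L}}

\title{The Exact Boundary of the Bogomolnaia--Moulin Impossibility:\\
How Strategyproof Can an Efficient and Fair Assignment Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No random assignment mechanism is ex-ante (ordinally) efficient, treats equals equally, and is strategyproof. We determine exactly how much strategyproofness survives, on the scale introduced by Mennle and Seuken. A mechanism is \emph{$r$-partially strategyproof} if truthful reporting is dominant for every agent who values each item at most $r$ times as much as the item ranked above it. We prove that, in markets with at least $q$ copies of every item, efficiency, equal treatment of equals and $r$-partial strategyproofness can always be combined if and only if $r\le q/(q+1)$. In the classical problem with unit supplies the boundary is therefore $1/2$. The probabilistic serial mechanism attains the boundary for any numbers of agents and items, so giving up its envy-freeness for mere equal treatment yields no better guarantee. It is also optimal to first order when incentives are measured by the largest possible gain from lying: its gain is at most $1/(q+1)$, whereas every efficient mechanism that treats equals equally admits a gain of $(1-o(1))/q$.
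\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{assignment problem} \citep{HZ79,Zhou90} asks how to give one item to each of $n$ agents, without money, on the basis of their rankings. The items may be rooms, jobs, or seats in schools, and each may come in several copies. Since agents with the same ranking cannot all receive their favorite item, fair mechanisms use lotteries. The central fact about such mechanisms is the theorem of \citet{BM01}: with four or more agents, \emph{sd-Pareto-efficiency} (sd-PE), \emph{equal treatment of equals} (ETE) and \emph{sd-strategyproofness} (sd-SP) are incompatible.

A designer who keeps efficiency and fairness must thus accept weaker incentives. The usual choice is \emph{sd-weak-strategyproofness} (sd-WSP). It is satisfied by the probabilistic serial mechanism (PS) of \citet{BM01}. \citet{GSXCW21} showed that it is also compatible with \emph{first-choice maximality} (FCM), ex-post efficiency and fairness, and they asked how much further such guarantees can be strengthened. However, sd-WSP only excludes lies that help under \emph{every} utility function consistent with an agent's ranking. It does not tell any particular agent that she is safe in reporting the truth.

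\citet{MS21} introduced a scale that does. Normalize the utility of an agent's worst item to zero. A mechanism is \emph{$r$-partially strategyproof} ($r$-PSP) if truthful reporting is dominant whenever each item is worth at most $r$ times the item ranked above it. For $r=1$ this is sd-SP, and for every $r>0$ it implies sd-WSP. In each fixed market, PS is $r$-PSP for some $r>0$, and the impossibility theorem excludes $r=1$. This paper settles what happens in between: \emph{What is the strongest incentive guarantee that an efficient and fair mechanism can give, and which mechanism gives it?}

\subsection{Our Contributions}

We first observe that FCM leaves no room for a guarantee that is independent of the size of the market. Together with ETE it forces $r\le 2/(n-1)$ (Proposition~\ref{prop:fcm}). For sd-PE the answer is very different. Throughout, $q\ge 1$ is an integer and every item has at least $q$ copies.

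\paragraph{The exact boundary.} PS is $\frac{q}{q+1}$-PSP in every market (Theorem~\ref{thm:ps}). Our main result is the matching impossibility: for every $q$ and every $r>\frac{q}{q+1}$, there is a market in which no mechanism satisfies sd-PE, ETE and $r$-PSP (Theorem~\ref{thm:main}). With $n$ agents and $n$ items of unit supply, for odd $n\ge 29$, the largest attainable $r$ lies in
\[
\Big[\ \frac12,\ \ \frac12+\frac1{2n}\ \Big].
\]
The impossibility assumes neither envy-freeness, anonymity, neutrality nor non-bossiness, and it assumes no relation between the outcomes in different markets.

\paragraph{Optimality for each utility function.} A mechanism might still hope to protect some particular utility functions that PS leaves exposed. Theorem~\ref{thm:each} rules this out at every rank but the first. Suppose that a mechanism satisfies sd-PE and ETE, and is $\varepsilon$-PSP in all markets for some fixed $\varepsilon>0$. If an agent's utility violates the ratio $\frac q{q+1}$ at any rank from the second on, then she can gain by lying in some market.

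\paragraph{Optimality for the size of the gain.} Under PS, an agent with arbitrary utilities in $[0,1]$ gains at most $\frac1{q+1}$ by lying, even when preferences have ties (Theorem~\ref{thm:ps}). Every mechanism satisfying sd-PE and ETE admits a gain of $(1-o(1))/q$, already with three items and strict preferences (Theorem~\ref{thm:gain}). Thus PS has the best possible rate of convergence to strategyproofness, including the leading constant.

\subsection{Related Work}

Table~\ref{tab:summary} summarizes the guarantees. The impossibility of \citet{BM01} has been carried over to other fairness and efficiency axioms \citep{Martini16,Nesterov17}, to restricted domains of rankings \citep{CC17}, and to other combinations of the axioms that make up sd-SP \citep{MS20}. \citet{GSXCW21} prove impossibilities for efficiency notions that imply FCM. These results do not locate the degree of strategyproofness at which sd-PE and ETE become incompatible.

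\begin{table}[t]
\centering
\small
\begin{tabular}{lcccc}
\toprule
 & sd-PE & $r$, unit supplies & $r$, supplies $\ge q$ & largest gain\\
\midrule
Random priority & N & $1$ & $1$ & $0$\\
Any ex-post FCM mechanism & -- & $\le\frac{2}{n-1}$ (P\ref{prop:fcm}) & -- & --\\[2pt]
PS & Y & $\frac12$ (T\ref{thm:ps}) & $\frac{q}{q+1}$ (T\ref{thm:ps}) & $\le\frac1{q+1}$ (T\ref{thm:ps})\\[2pt]
Any sd-PE mechanism & Y & $\le\frac12$ (T\ref{thm:main}) & $\le\frac{q}{q+1}$ (T\ref{thm:main}) & $\ge\frac{1-o(1)}{q}$ (T\ref{thm:gain})\\
\bottomrule
\end{tabular}
\caption{Worst-case incentive guarantees of mechanisms satisfying ETE. T and P point to theorems and propositions below. The first row follows from \citet{BM01}.}
\label{tab:summary}
\end{table}

The incentives of PS itself have been studied extensively. It is truthful for lexicographic agents \citep{SV15} and is convex strategyproof \citep{Balbuzanov16}. With unit supplies and no more items than agents, a lie multiplies utility by at most $3/2$ \citep{WWZ20}. \citet{KM10} proved that, for a fixed utility function, truthful reporting becomes dominant once supplies are large enough. \citet{MS21} restated this in terms of $r$, and computed the largest $r$ for PS in some small markets; it is $3/4$ for three agents and three items.

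The work closest to our Theorem~\ref{thm:ps} is that of \citet{Nguyen26}. It derives explicit supply bounds for truthfulness from market clearing, by weighing the movement of prices against the fraction of her own choices that a manipulator distorts. Lemma~\ref{lem:delay} is an inequality of the same kind, and we do not claim that idea. We need a version that counts only the distortions made before a given item runs out, since this gives a condition on consecutive ranks.

All of these are results about PS and its generalizations. Our main results concern \emph{every} efficient and fair mechanism. If fairness means sd-envy-freeness, there is little to compare, because invariance properties weaker than partial strategyproofness already single out PS \citep{HHKKU14}; see also \citet{BH12}. With ETE alone these characterizations do not apply, as the axiom says nothing about agents whose rankings differ. Overcoming this is the work of Section~\ref{sec:rigid}. The technique of changing the tail of one ranking at a time, which we use there, goes back to \citet{BM01}.

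Finally, results on large markets show that different mechanisms become equivalent or strategyproof in the limit \citep{CK10,AB19}. Theorem~\ref{thm:gain} identifies the best rate. It uses the measure of \citet{Carroll13}, taken here over all profiles, and it is in the spirit of the optimal-rate theorem for double auctions of \citet{SW02}.

\section{Preliminaries}\label{sec:prelim}

A \emph{market} consists of a set $N$ of $n$ agents, a set $M$ of $m$ items, and a positive integer \emph{supply} $q_o$ for each item $o$, with $\sum_{o}q_o\ge n$. It is a \emph{$q$-market} if $q_o\ge q$ for all $o$.

\paragraph{Preferences.} A \emph{profile} $R=(\succ_j)_{j\in N}$ gives each agent a strict ranking of $M$. Ties appear only in Section~\ref{sec:ps}. A \emph{utility} for a ranking is a function $u:M\to\mathbb R_{\ge0}$ that represents it and is zero on its last item. We write $u_k$ for the utility of the item in position $k$.

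\paragraph{Allocations, Assignments, and Mechanisms.} A \emph{random assignment} is a nonnegative matrix $P=[p_{j,o}]$ in which each row sums to $1$ and column $o$ sums to at most $q_o$. Row $j$ is the \emph{allocation} of agent $j$, and she \emph{holds} $o$ if $p_{j,o}>0$. Item $o$ is \emph{fully allocated} if its column sums to $q_o$. A \emph{mechanism} for a market maps each profile to a random assignment.

\subsection{Economic Efficiency}

An allocation \emph{stochastically dominates} another for a given ranking if, for every $k$, it puts at least as much probability on the top $k$ items.

\paragraph{Sd-Pareto-efficiency (sd-PE).} An assignment $P$ is sd-PE if there is no $Q\ne P$ in which every agent's allocation stochastically dominates her allocation in $P$. We use only the following consequence.
\begin{itemize}
\item[(E)] If an agent holds $x$ and prefers $y$ to $x$, then $y$ is fully allocated, and no agent who prefers $x$ to $y$ holds $y$.
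\end{itemize}
Indeed, otherwise she could replace a little of $x$ by unused supply of $y$, or trade with that other agent.

\paragraph{First-choice maximality (FCM).} With unit supplies, an assignment is \emph{ex-post FCM} if it is a lottery over deterministic assignments that maximize the number of agents who get their top item. In such an assignment, an item that someone ranks first is fully allocated to agents who rank it first.

A mechanism has a property of assignments if all of its outcomes have it.

\subsection{Fairness and Strategyproofness}

\paragraph{Equal treatment of equals (ETE).} Agents who report the same ranking receive the same allocation. ETE is implied by anonymity, by sd-envy-freeness, and by the strong equal treatment of equals used by \citet{GSXCW21}.

\begin{definition}[\citealp{MS21}]\label{def:psp}
Let $0<r\le1$. A utility is \emph{$r$-decaying} if $u_{k+1}\le r u_k$ for all $k<m$. A mechanism is \emph{$r$-partially strategyproof} ($r$-PSP) if no agent with an $r$-decaying utility can raise her expected utility by misreporting, whatever the others report.
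\end{definition}

Mennle and Seuken call this set of utilities URBI($r$). Clearly $r$-PSP implies $r'$-PSP for $r'<r$. Suppose that an agent with ranking $o_1\succ\dots\succ o_m$ receives $p$ when truthful and $p'$ after a misreport. For $l<m$, the vector $(r,r^2,\dots,r^l,0,\dots,0)$ is a limit of $r$-decaying utilities. Hence $r$-PSP implies
\begin{equation}\label{eq:disc}
\sum_{i=1}^{l} r^{i}\,(p_{o_i}-p'_{o_i})\ \ge\ 0\qquad\text{for every } l<m .
\end{equation}

\paragraph{Manipulability.} The \emph{manipulability} $\mu$ of a mechanism is the supremum of the gain from a misreport, over all profiles, all agents, and all utilities with values in $[0,1]$. Taking limits of utilities again, a misreport raises the probability of an agent's top $k$ items by at most $\mu$.

\section{Incompatibility of FCM with Partial Strategyproofness}\label{sec:fcm}

The familiar manipulation of the Boston mechanism, which is to skip a crowded first choice, applies to every fair FCM mechanism. This includes the eager Boston mechanism and the uniform probabilistic respecting eagerness mechanism of \citet{GSXCW21}.

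\begin{proposition}\label{prop:fcm}
With $n\ge3$ agents and $n$ items of unit supply, a mechanism satisfying ex-post FCM, ETE and $r$-PSP has $r\le 2/(n-1)$.
\end{proposition}

\begin{proof}
Let $n-1$ agents share a ranking that starts with $a\succ b$, and let the last agent rank $b$ first. Each of the $n-1$ agents gets $1/(n-1)$ of $a$ and none of $b$. If one of them copies the last agent's ranking, she gets $1/2$ of $b$. By \eqref{eq:disc} with $l=2$, we have $r/2\le 1/(n-1)$.
\end{proof}

So no fixed $r>0$ is available under FCM, and we turn to sd-PE.

\section{PS Is $\frac{q}{q+1}$-Partially Strategyproof}\label{sec:ps}

Under PS, all agents eat at unit speed during the time interval $[0,1)$, each from her best item that has not run out. PS is sd-PE and sd-envy-free \citep{BM01}. We describe it in a way that also covers ties.

Given times $t:M\to(0,1]$, call $o$ \emph{available} at time $s$ if $t(o)>s$. An item is \emph{ideal} for an agent at time $s$ if it is one of her best available items and, among those, has the largest value of $t$.

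\begin{definition}\label{def:schedule}
A \emph{schedule} for a profile consists of times $t:M\to(0,1]$ and step functions $e_j:[0,1)\to M$, $j\in N$, such that
\begin{enumerate}
\item[(i)] $e_j(s)$ is ideal for agent $j$ at time $s$, and
\item[(ii)] the total time that agents spend on $o$ is at most $q_o$, with equality if $t(o)<1$.
\end{enumerate}
In the resulting assignment, $p_{j,o}$ is the time that $j$ spends on $o$.
\end{definition}

For strict preferences, the execution of PS is a schedule. With ties, the extended PS algorithm of \citet{KS06} produces one, as follows. Each agent claims from her best remaining items an amount equal to the time since she was last served. Time advances until Hall's condition for these claims becomes tight on a nonempty set of items. The agents whose best remaining items all lie in this set are served from it, and the set is removed, with $t$ equal to the current time. At time $1$ all outstanding claims are served, and the remaining items get $t=1$. We use the name PS for this extension too.

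Fix an agent $j$ in a $q$-market. Let $(t,e)$ be the schedule when she is truthful, and $(t',e')$ the schedule after she misreports. Let $B$ be the set of times $s$ at which $e'_j(s)$ is not ideal under $t'$ for her \emph{true} preference. Define $g_j(s)=e'_j(s)$ for $s\notin B$, and let $g_j(s)$ be a truly ideal item under $t'$ for $s\in B$. For the other agents put $g_k=e'_k$. We write $|\cdot|$ for the length of a set of times.

\begin{lemma}\label{lem:delay}
For every item $o$, we have $(q+1)\big(t'(o)-t(o)\big)\le \big|B\cap[0,t'(o))\big|$.
\end{lemma}

\begin{proof}
Put $\tau=t(o)$ and $\tau'=t'(o)$. We may assume that $\tau<\tau'$. Let
\[
S=\{x\in M:\ t(x)\le\tau\ \text{ and }\ t(x)<t'(x)\},
\]
and let $Q$ be the total supply of $S$. Each $x\in S$ has $t(x)<1$. So under $e$ the agents spend total time $Q$ on $S$, all of it before $\tau$. Note also that if an agent ever eats $x$ under $e$, then every item $y$ that she likes at least as much has $t(y)\le t(x)$.

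First, $e_k(s)\in S$ implies $g_k(s)\in S$. To see this, let $x=e_k(s)$ and $y=g_k(s)$. Since $s<t(x)<t'(x)$, item $x$ is available at $s$ under $t'$. Thus $k$ likes $y$ at least as much as $x$, and $t(y)\le t(x)\le\tau$. If she strictly prefers $y$, then $t(y)\le s<t'(y)$. If she is indifferent, then $t'(y)\ge t'(x)>t(x)\ge t(y)$. In both cases $y\in S$.

Second, $o$ is fully eaten under $e$ by time $\tau<1$, so at least $q+1$ agents eat it. Let $k$ be one of them and let $s\in[\tau,\tau')$. Since $o$ is available at $s$ under $t'$, she likes $y=g_k(s)$ at least as much as $o$. Hence $t(y)\le\tau\le s<t'(y)$, and again $y\in S$.

The functions $g_k$ therefore spend total time at least $Q+(q+1)(\tau'-\tau)$ on $S$ before $\tau'$. The functions $e'_k$ spend at most $Q$ on $S$, and they differ from the $g_k$ only for $k=j$ and $s\in B$.
\end{proof}

\begin{theorem}\label{thm:ps}
In every $q$-market, PS is $\frac{q}{q+1}$-PSP on strict preferences. Its manipulability is at most $\frac1{q+1}$, even when ties are allowed.
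\end{theorem}

\begin{proof}
Let $u$ be the true utility of agent $j$. For $0\le v<\max u$, let $U_v=\{o:u(o)>v\}$, and let $T_v$ and $T'_v$ be the maxima of $t$ and $t'$ on $U_v$. Then $e_j(s)\in U_v$ exactly when $s<T_v$, and $g_j(s)\in U_v$ exactly when $s<T'_v$. Applying Lemma~\ref{lem:delay} to an item of $U_v$ that attains $T'_v$ gives
\[
(q+1)(T'_v-T_v)\ \le\ \big|\{s\in B: u(g_j(s))>v\}\big| .
\]
Integrating over $v$, we obtain
\[
\int_0^1 u(g_j(s))\,ds-\int_0^1 u(e_j(s))\,ds\ \le\ \frac1{q+1}\int_B u(g_j(s))\,ds .
\]
Since $e'_j=g_j$ outside $B$, the gain from the misreport is at most
\[
\int_B\Big(u(e'_j(s))-\frac{q}{q+1}\,u(g_j(s))\Big)\,ds .
\]
With strict preferences, $e'_j(s)$ is strictly worse than $g_j(s)$ for $s\in B$. So the integrand is nonpositive when $u$ is $\frac q{q+1}$-decaying. In general $u(e'_j(s))\le u(g_j(s))$, so the integrand is at most $\frac1{q+1}$ when $u\le 1$.
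\end{proof}

\begin{example}\label{ex:ps}
Let items $a$ and $b$ have supply $q$, and let $z$ have supply $n$. Suppose that $q+1$ agents report $b\succ a\succ z$ and that $K>q$ agents report $a\succ z\succ b$. Under PS, each agent in the first group gets $\frac q{q+1}$ of $b$ and none of $a$. By reporting $a\succ b\succ z$, she gets $\delta=\frac{q}{K+1}$ of $a$ and $\frac{q}{q+1}(1-\delta)$ of $b$. Her gain is $\delta\big(u_2-\frac q{q+1}u_1\big)$. So the ratio in Theorem~\ref{thm:ps} is tight for PS. \hfill$\square$
\end{example}

\section{Impossibility Results}\label{sec:imp}

Example~\ref{ex:ps} suggests two ways to improve on PS without losing sd-PE or ETE. A mechanism could give the manipulator less of $b$. Or it could give the truthful agents a little of $a$, so that they have less reason to lie. We construct a market in which neither is possible. The first is blocked by making $b$ only slightly overdemanded. Blocking the second is harder, because such an assignment satisfies both axioms at the profile in question.

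\subsection{A Market in Which the Outcome Is Forced}\label{sec:rigid}

Fix $q\ge1$, a number $\varepsilon\in(0,1)$, and integers $c>w\ge1$. There are
\[
n=(q+1)c+q
\]
agents. The items are
\begin{itemize}
\item a list $C$ of items with total supply $c$,
\item an item $b$ with supply $q$,
\item a list $W$ of $w$ items with supply $q$ each, the first of which is $a$, and
\item a list $Z$ of items with total supply $q(c-w)$, the first of which is $z$.
\end{itemize}
The total supply is $n$, so every item is always fully allocated. We take $c$ large enough that $n>2q+1$ and
\begin{equation}\label{eq:theta}
\theta:=\frac{2wq}{\varepsilon^{w}\,(n-2q-1)}\ <\ \frac1{6q}.
\end{equation}
We use three rankings, in which each list keeps its own order:
\[
\tL:\ C\succ b\succ W\succ Z,\qquad
\tH:\ C\succ W\succ b\succ Z,\qquad
\tA:\ C\succ W\succ Z\succ b .
\]
For disjoint sets $H,L\subseteq N$, let $R(H,L)$ be the profile in which the agents in $H$ report $\tH$, those in $L$ report $\tL$, and all others report $\tA$.

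Throughout this subsection, we fix a mechanism for this market that satisfies sd-PE, ETE and $\varepsilon$-PSP. By ETE, the agents in $H$ have a common share of $b$ at $R(H,L)$, and so do the agents in $L$. We denote these shares by $h(H,L)$ and $\lambda(H,L)$.

Part (i) of the first lemma is the upper invariance property of \citet{MS21}.

\begin{lemma}\label{lem:inv}
Suppose that an agent with ranking $o_1\succ\dots\succ o_m$ switches to a ranking that also starts with $o_1\succ\dots\succ o_k$, where $k<m$, and that her allocation changes from $p$ to $p'$. Then
\begin{enumerate}
\item[(i)] $p_{o_i}=p'_{o_i}$ for all $i\le k$, and
\item[(ii)] $p'_{o_l}\le p_{o_l}+\varepsilon^{-(l-k-1)}\sum_{k<i<l}p_{o_i}$ whenever $k<l<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\le k$, inequality \eqref{eq:disc} holds with either ranking as the true one, so it is an equality. This gives (i) by induction on $l$. For (ii), cancel the first $k$ terms of \eqref{eq:disc}, drop the terms $p'_{o_i}$ with $k<i<l$, and divide by $\varepsilon^l$.
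\end{proof}

\begin{lemma}\label{lem:common}
At every profile in which all rankings start with the list $C$, each agent gets $q_o/n$ of each $o\in C$.
\end{lemma}

\begin{proof}
We use induction on the number of agents who do not report $\tA$. Such an agent would keep her share of $o$ on switching to $\tA$, by Lemma~\ref{lem:inv}(i). So her share is $q_o/n$ by the induction hypothesis. The agents who report $\tA$, if there are any, divide the rest of $o$ equally by ETE.
\end{proof}

Each agent thus has probability $d=1-c/n$ left for the other items. By the choice of $n$,
\begin{equation}\label{eq:d}
d<1\qquad\text{and}\qquad (q+1)\,d=q+\frac qn .
\end{equation}
Suppose that $|L|\ge q+1$. Then some agent in $L$ holds an item of $W\cup Z$. She prefers $b$ to this item, while the $\tA$-agents prefer it to $b$. By (E), the $\tA$-agents do not hold $b$. Hence
\begin{equation}\label{eq:clear}
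|H|\,h(H,L)+|L|\,\lambda(H,L)=q\qquad\text{whenever } |L|\ge q+1,
\end{equation}
where the first term is absent if $H=\emptyset$.

The items of $W$ are so crowded that moving them above $b$ hardly affects an agent's share of $b$.

\begin{lemma}\label{lem:close}
If $|L|\le 2q+1$ and $j\in H$, then $\big|h(H,L)-\lambda(H\setminus\{j\},L\cup\{j\})\big|\le\theta$.
\end{lemma}

\begin{proof}
Write $h$ and $\lambda$ for the two shares, and let $x$ be the total share of $W$ that $j$ gets at $R(H,L)$. We apply Lemma~\ref{lem:inv}(ii) with common prefix $C$ and $o_l=b$. With $\tL$ as the true ranking it gives $h\le\lambda$. With $\tH$ as the true ranking it gives $\lambda\le h+\varepsilon^{-w}x$.

It remains to bound $x$. By ETE, $x\le wq/|H|$. By Lemma~\ref{lem:inv}(i), agent $j$ keeps the share $x$ if she switches to $\tA$. She is then one of $n-|H|-|L|+1$ agents with that report, so $x\le wq/(n-|H|-|L|+1)$. The two denominators add up to more than $n-2q-1$. Therefore $x\le 2wq/(n-2q-1)=\varepsilon^w\theta$.
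\end{proof}

\begin{lemma}\label{lem:positive}
If $|L|=q+1$ and $H\neq\emptyset$, then $h(H,L)>0$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $|H|\ge q+1$.} Suppose that $h(H,L)=0$. Then $\lambda(H,L)=\frac q{q+1}$ by \eqref{eq:clear}. Move one agent from $L$ to $H$. At least $q+2$ agents now report $\tH$, so each of them gets at most $\frac q{q+2}$ of $b$. By Lemma~\ref{lem:close},
\[
\theta\ \ge\ \frac q{q+1}-\frac q{q+2}\ =\ \frac{q}{(q+1)(q+2)}\ \ge\ \frac1{6q},
\]
which contradicts \eqref{eq:theta}.

\textbf{Case 2: $|H|\le q$.} Let $s=|H|+|L|\le 2q+1$. Choose sets $\emptyset=H_0\subset H_1\subset\dots\subset H_{|H|}=H$ with $|H_i|=i$, and let $L_i=(H\cup L)\setminus H_i$. Write $h_i$ and $\lambda_i$ for the shares at $R(H_i,L_i)$. Since $|L_i|=s-i\ge q+1>i$, equation \eqref{eq:clear} gives $\lambda_0=q/s$ and, for $i\ge1$,
\[
\Big|\lambda_i-\frac qs\Big|=\frac{i}{s-i}\,\Big|h_i-\frac qs\Big|\le\Big|h_i-\frac qs\Big| .
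\]
Lemma~\ref{lem:close} gives $|h_i-\lambda_{i-1}|\le\theta$. By induction, $|h_i-q/s|\le i\theta$. Hence
\[
h(H,L)\ \ge\ \frac q{2q+1}-q\theta\ >\ \frac13-\frac16\ >\ 0. \qedhere
\]
\end{proof}

An $\tH$-agent who holds $b$ prevents the $\tL$-agents from holding anything in $W$. The next lemma carries this conclusion over to the profile in which nobody reports $\tH$.

\begin{lemma}\label{lem:noleak}
If $|L|=q+1$, then at $R(\emptyset,L)$ no agent in $L$ holds an item of $W$.
\end{lemma}

\begin{proof}
Let $K=n-q-1$ and fix $o\in W$. We show that, for every $H\subseteq N\setminus L$, each of the $K$ agents outside $L$ gets exactly $q/K$ of $o$ at $R(H,L)$. We use downward induction on $|H|$, starting from $H=N\setminus L$.

An $\tA$-agent would keep her share of $o$ on switching to $\tH$, by Lemma~\ref{lem:inv}(i). So she gets $q/K$ by the induction hypothesis. If $H=\emptyset$, there is nothing more to show. Otherwise the agents in $H$ hold $b$ by Lemma~\ref{lem:positive}, and they prefer $o$ to $b$. By (E), no agent in $L$ holds $o$. The agents in $H$ therefore divide equally what the $\tA$-agents leave, and each gets $q/K$ as well.

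For $H=\emptyset$, it follows that the agents outside $L$ receive the whole supply of $o$.
\end{proof}

We can now compute an agent's allocation both before and after a misreport.

\begin{proposition}\label{prop:key}
Let $|L|=q+1$, and let $j\in L$ have a utility $u$ for the ranking $\tL$. If $j$ cannot gain by misreporting at $R(\emptyset,L)$, then
\begin{equation}\label{eq:key}
\Big(1-\frac qn\Big)\big(u(b)-u(z)\big)\ \le\ (q+1)\big(u(b)-u(a)\big).
\end{equation}
\end{proposition}

\begin{proof}
Agent $j$ has the same shares of $C$ in all the profiles below, by Lemma~\ref{lem:common}. When truthful, she gets $\frac q{q+1}$ of $b$ by \eqref{eq:clear}, and nothing from $W$ by Lemma~\ref{lem:noleak}. By \eqref{eq:d}, she gets $\frac{q}{n(q+1)}$ from $Z$.

Suppose first that she reports $\tA$, so that $q$ agents still report $\tL$. If one of them held $a$, then by (E) these $q$ agents would be the only holders of $b$. This is impossible, because $qd<q$. Hence the $n-q$ agents who report $\tA$ divide $a$ equally, and $j$ gets
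\[
\delta=\frac q{n-q}>\frac qn .
\]

Now let her report a ranking that starts with $C\succ a\succ b$. She still gets $\delta$ of $a$, by Lemma~\ref{lem:inv}(i). Suppose that she held an item that this report ranks below $b$. By (E), no $\tA$-agent would hold $b$. The total share of $b$ would then be at most $(q+1)d-\delta$, which is less than $q$ by \eqref{eq:d}. This is impossible, so she gets exactly $\delta$ of $a$ and $d-\delta$ of $b$.

Her gain from this report is therefore at least
\[
\frac{q}{n(q+1)}\big(u(b)-u(z)\big)-\frac{q}{n-q}\big(u(b)-u(a)\big),
\]
and \eqref{eq:key} states that this quantity is nonpositive.
\end{proof}

\subsection{No Efficient and Fair Mechanism Improves on PS}

\begin{theorem}\label{thm:main}
Let $n>24q^2+2q+1$ and $n\equiv q \pmod{q(q+1)}$. Consider the market with $n$ agents and $n/q$ items, each of supply $q$. If a mechanism for this market satisfies sd-PE, ETE and $r$-PSP, then
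\[
r\ \le\ \frac q{q+1}\Big(1+\frac1n\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $r>1/2$, so the mechanism is $\varepsilon$-PSP for $\varepsilon=1/2$. The number $c=(n-q)/(q+1)$ is a multiple of $q$ and exceeds $1$. Take $w=1$, let $C$ consist of $c/q$ items, and let $Z$ consist of $c-1$ items. This is the given market, and \eqref{eq:theta} is exactly the assumed bound on $n$.

Inequality \eqref{eq:key} holds for every $r$-decaying utility. Such utilities can have $u(a)/u(b)$ arbitrarily close to $r$ and, at the same time, $u(z)/u(b)$ arbitrarily close to $0$. Hence $1-q/n\le(q+1)(1-r)$, which is the claim.
\end{proof}

Letting $n$ grow, and using Theorem~\ref{thm:ps} for the converse, we obtain the exact boundary.

\begin{corollary}\label{cor:boundary}
Mechanisms satisfying sd-PE, ETE and $r$-PSP exist in all $q$-markets if and only if $r\le\frac q{q+1}$. The same holds if we consider only the markets in which every supply equals $q$ and the total supply equals $n$.
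\end{corollary}

If supplies may differ, four items suffice for the impossibility, and it applies to each utility function separately.

\begin{theorem}\label{thm:each}
Let $\varepsilon\in(0,1)$ and $u_1>\dots>u_m=0$, and suppose that $u_{k+1}>\frac q{q+1}u_k$ for some $k\ge2$. Then there is a $q$-market with $m$ items in which, under every mechanism satisfying sd-PE, ETE and $\varepsilon$-PSP, an agent with these utilities can gain by misreporting.
\end{theorem}

\begin{proof}
Since $u_{k+1}>0$, we have $k\le m-2$. Let $C$ consist of $k-1$ items, let $w=m-k-1$, and let $Z=(z)$. For large $c$, all supplies can be taken to be at least $q$, and \eqref{eq:theta} holds. Here $u(b)=u_k$, $u(a)=u_{k+1}$ and $u(z)=0$. The hypothesis says that $u_k>(q+1)(u_k-u_{k+1})$. So \eqref{eq:key} fails once $c$ is large enough.
\end{proof}

\subsection{PS Asymptotically Minimizes the Gain from Lying}

The last result does not assume partial strategyproofness. It thus also covers mechanisms that tolerate small gains for many agents in order to reduce the largest gain.

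\begin{theorem}\label{thm:gain}
For every $\gamma>0$ and all sufficiently large $q$, there is a market with three items, each of supply $q$, in which every mechanism satisfying sd-PE and ETE has manipulability at least $(1-\gamma)/q$.
\end{theorem}

\begin{proof}
Choose an integer $J\ge2$ and a number $\delta\in(\frac J{J+1},1)$ with $J(1-\delta)>1-\gamma$. Let $K=\lceil q/\delta\rceil$ and $n=K+q+J$. Since $1/\delta<3/2$, we have $n\le3q$ for large $q$. The items are $a,b,z$, and we use the rankings
\[
\tL:\ b\succ a\succ z,\qquad \tH:\ a\succ b\succ z,\qquad \tA:\ a\succ z\succ b .
\]
Consider a mechanism satisfying sd-PE and ETE. We may assume that its manipulability $\mu$ is at most $1/q$. Below, $o(1)$ refers to $q\to\infty$ with $J$ and $\delta$ fixed, and is uniform over such mechanisms.

\textbf{Step 1: shares of $a$.} Call an agent \emph{active} if she reports $\tL$ or $\tH$. Consider a profile with $q+J-1$ or $q+J$ active agents, at most $J+1$ of whom report $\tH$, in which all other agents report $\tA$. There are two possibilities.
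\begin{enumerate}
\item[(a)] No active agent holds an item that she ranks below $b$. Then the active agents hold none of $z$, and at most $J+1$ units of $a$.
\item[(b)] Some active agent does. By (E), the active agents then hold all of $b$. So they hold at most $J$ units of $a$ and $z$ together.
\end{enumerate}
In both cases they hold at most $J$ units of $z$ and at most $J+1$ units of $a$. The number of $\tA$-agents is $K$ or $K+1$, which exceeds $q$, so $a$ is fully allocated by (E). By ETE, each $\tA$-agent gets $\delta+o(1)$ of $a$.

For $i\in\{J-1,J,J+1\}$, let $R_i$ be a profile with $q+J$ active agents, $i$ of whom report $\tH$. Choose these so that consecutive profiles differ in the report of one agent. An $\tH$-agent in $R_i$ who switches to $\tA$ gets $\delta+o(1)$ of $a$, by the previous paragraph. Both rankings start with $a$, so the switch changes her share of $a$ by at most $\mu$. Hence each $\tH$-agent in $R_i$ gets $\delta+o(1)$ of $a$.

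\textbf{Step 2: shares of $z$ at $R_J$.} At $R_{J+1}$ the $\tH$-agents hold $(J+1)\delta+o(1)>J$ units of $a$. So case (a) applies, and they hold none of $z$. An $\tL$-agent can move from $R_J$ to $R_{J+1}$ by misreporting. By ETE, each of the $q$ agents who report $\tL$ at $R_J$ therefore gets at most $\mu$ of $z$.

At $R_{J-1}$, each of the $q+1$ agents who report $\tL$ gets at most $J/(q+1)$ of $z$. An $\tH$-agent can move from $R_J$ to $R_{J-1}$ by misreporting. So each $\tH$-agent at $R_J$ gets at most $J/(q+1)+\mu=o(1)$ of $z$.

\textbf{Step 3: the supply of $b$ at $R_J$.} By the first two steps, each $\tH$-agent gets $1-\delta+o(1)>0$ of $b$. By (E), no $\tL$-agent holds $a$, so each $\tL$-agent gets at least $1-\mu$ of $b$. Adding up the shares of $b$ gives
\[
q\ \ge\ q(1-\mu)+J(1-\delta)-o(1).
\]
Thus $q\mu\ge J(1-\delta)-o(1)>1-\gamma$ for large $q$.
\end{proof}

\section{Conclusion and Future Work}

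Efficiency and equal treatment are compatible with $r$-partial strategyproofness exactly up to $r=q/(q+1)$, and PS reaches this limit. Its envy-freeness therefore costs nothing in worst-case incentives, while first-choice maximality costs every guarantee that is independent of the size of the market. Since the proofs use only (E), the impossibilities persist if sd-PE is weakened to the absence of waste and of improving trades of two items between two agents.

Several questions remain. Theorem~\ref{thm:each} does not cover utilities that violate the ratio only between the first and second ranks, and Theorem~\ref{thm:gain} gives the optimal manipulability only to first order. Our bounds are for the worst case over markets, so a particular small market may admit a better mechanism; with three agents and three items, random priority is both sd-PE and sd-SP. Finally, all of our impossibilities concern mechanisms that take rankings as input. We do not know whether a mechanism that asks for utilities can pass the boundary $q/(q+1)$.

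\begin{thebibliography}{99}

\bibitem[Azevedo and Budish(2019)]{AB19}
Azevedo, E.~M., and Budish, E. (2019). Strategy-proofness in the large. \emph{Review of Economic Studies}, 86(1), 81--116.

\bibitem[Balbuzanov(2016)]{Balbuzanov16}
Balbuzanov, I. (2016). Convex strategyproofness with an application to the probabilistic serial mechanism. \emph{Social Choice and Welfare}, 46(3), 511--520.

\bibitem[Bogomolnaia and Heo(2012)]{BH12}
Bogomolnaia, A., and Heo, E.~J. (2012). Probabilistic assignment of objects: Characterizing the serial rule. \emph{Journal of Economic Theory}, 147(5), 2072--2082.

\bibitem[Bogomolnaia and Moulin(2001)]{BM01}
Bogomolnaia, A., and Moulin, H. (2001). A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 100(2), 295--328.

\bibitem[Carroll(2013)]{Carroll13}
Carroll, G. (2013). A quantitative approach to incentives: Application to voting rules. Working paper.

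\bibitem[Chang and Chun(2017)]{CC17}
Chang, H.-I., and Chun, Y. (2017). Probabilistic assignment of indivisible objects when agents have the same preferences except the ordinal ranking of one object. \emph{Mathematical Social Sciences}, 90, 80--92.

\bibitem[Che and Kojima(2010)]{CK10}
Che, Y.-K., and Kojima, F. (2010). Asymptotic equivalence of probabilistic serial and random priority mechanisms. \emph{Econometrica}, 78(5), 1625--1672.

\bibitem[Guo et~al.(2021)]{GSXCW21}
Guo, X., Sikdar, S., Xia, L., Cao, Y., and Wang, H. (2021). Favoring eagerness for remaining items: Designing efficient, fair, and strategyproof mechanisms. arXiv:2109.08856.

\bibitem[Hashimoto et~al.(2014)]{HHKKU14}
Hashimoto, T., Hirata, D., Kesten, O., Kurino, M., and \"Unver, M.~U. (2014). Two axiomatic approaches to the probabilistic serial mechanism. \emph{Theoretical Economics}, 9(1), 253--277.

\bibitem[Hylland and Zeckhauser(1979)]{HZ79}
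Hylland, A., and Zeckhauser, R. (1979). The efficient allocation of individuals to positions. \emph{Journal of Political Economy}, 87(2), 293--314.

\bibitem[Katta and Sethuraman(2006)]{KS06}
Katta, A.-K., and Sethuraman, J. (2006). A solution to the random assignment problem on the full preference domain. \emph{Journal of Economic Theory}, 131(1), 231--250.

\bibitem[Kojima and Manea(2010)]{KM10}
Kojima, F., and Manea, M. (2010). Incentives in the probabilistic serial mechanism. \emph{Journal of Economic Theory}, 145(1), 106--123.

\bibitem[Martini(2016)]{Martini16}
Martini, G. (2016). Strategy-proof and fair assignment is wasteful. \emph{Games and Economic Behavior}, 98, 172--179.

\bibitem[Mennle and Seuken(2020)]{MS20}
Mennle, T., and Seuken, S. (2020). Two new impossibility results for the random assignment problem. arXiv:2007.07100.

\bibitem[Mennle and Seuken(2021)]{MS21}
Mennle, T., and Seuken, S. (2021). Partial strategyproofness: Relaxing strategyproofness for the random assignment problem. \emph{Journal of Economic Theory}, 191, 105144.

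\bibitem[Nesterov(2017)]{Nesterov17}
Nesterov, A.~S. (2017). Fairness and efficiency in strategy-proof object allocation mechanisms. \emph{Journal of Economic Theory}, 170, 145--168.

\bibitem[Nguyen(2026)]{Nguyen26}
Nguyen, T. (2026). What makes a market large? arXiv:2612.06241.

\bibitem[Satterthwaite and Williams(2002)]{SW02}
Satterthwaite, M.~A., and Williams, S.~R. (2002). The optimality of a simple market mechanism. \emph{Econometrica}, 70(5), 1841--1863.

\bibitem[Schulman and Vazirani(2015)]{SV15}
Schulman, L.~J., and Vazirani, V.~V. (2015). Allocation of divisible goods under lexicographic preferences. In \emph{Proceedings of FSTTCS 2015}.

\bibitem[Wang et~al.(2020)]{WWZ20}
Wang, Z., Wei, Z., and Zhang, J. (2020). Bounded incentives in manipulating the probabilistic serial rule. In \emph{Proceedings of AAAI 2020}. arXiv:2001.10640.

\bibitem[Zhou(1990)]{Zhou90}
Zhou, L. (1990). On a conjecture by Gale about one-sided matching problems. \emph{Journal of Economic Theory}, 52(1), 123--135.

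\end{thebibliography}

\end{document}
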